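\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cnum}{{\mathbb C}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\del}{\partial}
\newcommand{\ubar}{\overline{u}}
\newcommand{\wbar}{\overline{w}}
\newcommand{\Etilde}{\widetilde{E}}
\newcommand{\htilde}{\widetilde{h}}
\newcommand{\stilde}{\widetilde{s}}
\newcommand{\nablatilde}{\widetilde{\nabla}}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the characterizations of\\
Dirac type singularity of monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

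\begin{abstract}
Mochizuki and Yoshino gave two criteria for an isolated singularity
of a monopole on Euclidean $3$-space to be of Dirac type.
One bounds the Higgs field, and the other bounds the sections
invariant by the scattering map.
Their proof rests on Donaldson's solution of the Dirichlet problem
for instantons.
We prove both criteria without solving any nonlinear equation.
Instead, we compare a Hermitian-Einstein metric with its own translates
by the maximum principle.
\end{abstract}

\section{Introduction}

\subsection{Dirac type singularity}

Give $\real\times\cnum$ the coordinates $(t,w)$, $w=x+\sqrt{-1}y$,
the Euclidean metric and the orientation $dt\wedge dx\wedge dy$.
Write $R:=(t^2+|w|^2)^{1/2}$.
Fix an open neighbourhood $U$ of the origin and a monopole
$(E,h,\nabla,\phi)$ of rank $r$ on $U^{\ast}:=U\setminus\{(0,0)\}$.
Thus $\nabla$ is a unitary connection on the smooth Hermitian bundle
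$(E,h)$, the Higgs field $\phi$ is a skew-Hermitian endomorphism,
and $F(\nabla)=\ast\nabla\phi$.
Growth estimates always refer to the limit at the origin.

The singularity is examined through the Hopf map
$\pi(u_1,u_2):=(|u_1|^2-|u_2|^2,\,2u_1u_2)$,
which satisfies $R\circ\pi=|u|^2$.
Consider the real $1$-form
\[
 \eta:=\sqrt{-1}\,
 (\ubar_1du_1-u_1d\ubar_1-\ubar_2du_2+u_2d\ubar_2)
\]
on $\cnum^2$, and put
\[
 (\Etilde,\htilde):=\pi^{\ast}(E,h),\qquad
 \nablatilde:=\pi^{\ast}\nabla+\eta\otimes\pi^{\ast}\phi .
\]
A computation of Kronheimer \cite{Kr} (see also \cite{CH,Pa})
turns the Bogomolny equation into the instanton equation on
$\pi^{-1}(U^{\ast})$:
the curvature $F(\nablatilde)$ has type $(1,1)$,
and $\Lambda F(\nablatilde)=0$.
One says that the origin is a singularity {\em of Dirac type}
when $(\Etilde,\htilde,\nablatilde)$ is the restriction of
a smooth instanton on $\pi^{-1}(U)$.

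The earliest criteria for this property involve derivatives of the fields.
For $SU(2)$, Kronheimer's criterion asks that $|R\phi|$ have a limit
and that $\nabla(R\phi)$ be bounded.
Pauly \cite{Pa} treated curved three-manifolds,
and Charbonneau and Hurtubise \cite{CH} treated higher rank.
The criterion of Cherkis and Kapustin \cite{CK} asks that
$|\phi|_h=O(R^{-1})$ and $|F(\nabla)|_h=O(R^{-2})$.
Mochizuki and Yoshino \cite{MY} found that
no hypothesis on derivatives is needed.

\subsection{Main results}
\label{subsection;main}

We give a new proof of the two main theorems of \cite{MY}.

\begin{thm}[Theorem \ref{thm;Higgs}]
\label{thm;intro-Higgs}
A singularity of Dirac type is characterized by the estimate
$|\phi|_h=O(R^{-1})$.
\end{thm}

For the second theorem, note that the question is local.
So we take $U=U_t\times U_w$ with $U_t$ and $U_w$ connected,
and fix $\epsilon>0$ with $\pm\epsilon\in U_t$.
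Let $E^{\pm\epsilon}$ be the restriction of $E$ to
$\{\pm\epsilon\}\times U_w$, and let
$U_{\pm}^{\ast}:=U^{\ast}\cap\{\pm t\geq 0\}$.
Parallel transport for the operator
\[
 \del_{E,t}:=\nabla_t-\sqrt{-1}\phi
\]
extends a smooth section $s$ of $E^{\pm\epsilon}$
to a section $\stilde$ of $E$ on $U_{\pm}^{\ast}$.
The same construction applies to the dual monopole
$(E^{\lor},h^{\lor},\nabla^{\lor},-\phi^{\lor})$,
and the two transports preserve the pairing of $E^{\lor}$ with $E$.
The growth condition of \cite{MY} is the following.
\begin{description}
\item[(D)]
For both signs, and for every smooth section $s$ of
$E^{\pm\epsilon}$ or of $(E^{\lor})^{\pm\epsilon}$,
there is $N>0$ with $|\stilde|=O(R^{-N})$ on $U^{\ast}_{\pm}$.
\end{description}
Only the germ of $s$ at $w=0$ matters here.

\begin{thm}[Theorem \ref{thm;D}]
\label{thm;intro-D}
A singularity of Dirac type is characterized by the condition {\bf (D)}.
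\end{thm}

The hard implication is that {\bf (D)} forces Dirac type.
As in \cite{MY}, the Smith normal form gives a holomorphic frame of
$\Etilde$ on a punctured ball, in which the metric is a matrix $H$ with
$H$ and $H^{-1}$ of polynomial growth.
One must show that $H$ is smooth at the puncture.
Mochizuki and Yoshino settle rank one first.
They then invoke Donaldson's theorem on the Dirichlet problem
\cite[Theorem 1]{Do92} to produce a smooth solution with the boundary
values of $H$, and prove that it equals $H$.

Our observation is that this second solution need not be constructed,
because the translates $H(u+a)$ are already solutions.
On the boundary sphere they differ from $H(u)$ by $O(|a|)$.
The maximum principle carries this estimate to the interior,
and polynomial growth is too slow for the punctures to interfere.
So $H$ is Lipschitz, and regularity for the Poisson equation
makes it smooth (Proposition \ref{prop;extension}).
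Donaldson's theorem and the separate treatment of rank one
and of the determinant all disappear.
Nor do we use the removable singularity theorems of
Uhlenbeck \cite{Uh} or Bando and Siu \cite{BS},
which assume an $L^2$-bound on the curvature.
For the converse implications, a single curvature identity
replaces the equivariant frames of \cite{MY}.

\vspace{.1in}

Several ingredients are borrowed.
Lemmas \ref{lem;Gronwall} and \ref{lem;frame} follow \cite{MY},
and the estimate in Lemma \ref{lem;necessary} goes back to \cite{Kr}.
The function by which we compare two metrics is Donaldson's \cite{Do85}.
The subharmonicity of its logarithm is a standard variant of
\cite[Lemma 3.1]{Si}; see also \cite[\S2.3]{CS}.
Comparison with translates is a classical device,
used for instance by Korevaar and Schoen \cite{KS}
for the Lipschitz regularity of harmonic maps
to non-positively curved spaces.
All the lemmas are proved below.
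Since translations require a flat metric,
we do not recover Yoshino's generalization to curved three-folds \cite{Yo}.

\section{Monopoles and instantons}

\subsection{Mini-holomorphic sections}

The Bogomolny equation gives $[\del_{E,t},\nabla_{\wbar}]=0$.
A section of $E$ killed by both $\del_{E,t}$ and $\nabla_{\wbar}$
is called {\em mini-holomorphic}.
The operator $\nabla_{\wbar}$ makes $E^{\pm\epsilon}$
a holomorphic bundle on $U_w$.
If $s$ is a holomorphic section of $E^{\pm\epsilon}$,
then $\nabla_{\wbar}\stilde$ is $\del_{E,t}$-parallel
and vanishes at $t=\pm\epsilon$.
Hence $\stilde$ is mini-holomorphic.

The $(0,1)$-part of $\nablatilde$ is a holomorphic structure on $\Etilde$,
and $\nablatilde$ is the Chern connection of $\htilde$.
For a local section $s$ of $E$, the chain rule gives
\begin{align*}
 \nablatilde_{\ubar_1}\pi^{\ast}s
 &=u_1\,\pi^{\ast}(\del_{E,t}s)+2\ubar_2\,\pi^{\ast}(\nabla_{\wbar}s),\\
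 \nablatilde_{\ubar_2}\pi^{\ast}s
 &=-u_2\,\pi^{\ast}(\del_{E,t}s)+2\ubar_1\,\pi^{\ast}(\nabla_{\wbar}s).
\end{align*}
So mini-holomorphic sections pull back to holomorphic sections.

\begin{rem}
In {\rm\cite[\S4.1]{MY}}, the condition {\bf (D)} is also stated with
holomorphic sections in place of smooth ones.
The two forms agree.
Indeed, a holomorphic bundle on $U_w$ has a global holomorphic frame
{\rm\cite[\S30]{Fo}}, and the transport is linear over functions of $w$.
\hfill\qed
\end{rem}

\subsection{Necessary conditions}

\begin{lem}
\label{lem;necessary}
At a singularity of Dirac type, $|\phi|_h=O(R^{-1})$.
\end{lem}
\pf
Let $X$ be the vector field generating the action
$(u_1,u_2)\mapsto(e^{\sqrt{-1}\theta}u_1,e^{-\sqrt{-1}\theta}u_2)$.
Then $\pi_{\ast}X=0$ and $\eta(X)=-2|u|^2$.
Since $\eta$ is invariant, Cartan's formula gives
$\iota_Xd\eta=2\,d|u|^2$.
Put $\psi:=2|u|^2\pi^{\ast}\phi=\pi^{\ast}(2R\phi)$.
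Contracting
\[
 F(\nablatilde)=\pi^{\ast}F(\nabla)
 +d\eta\otimes\pi^{\ast}\phi-\eta\wedge\pi^{\ast}(\nabla\phi)
\]
with $X$, and using $[\pi^{\ast}\phi,\psi]=0$, we find
\[
 \iota_XF(\nablatilde)
 =2\,d|u|^2\otimes\pi^{\ast}\phi+2|u|^2\pi^{\ast}(\nabla\phi)
 =\nablatilde\psi .
\]
If the instanton extends, the left side is bounded near $0$.
Integrating along rays from a small sphere,
we see that $|\psi|$ is bounded near $0$.
\hfill\qed

\begin{lem}
\label{lem;Gronwall}
The estimate $|\phi|_h=O(R^{-1})$ implies {\bf (D)}.
\end{lem}
\pf
There is $N>0$ such that the operator norm of $\phi$ is at most
$N/(|t|+|w|)$ for $|t|\leq\epsilon$ and small $|w|$.
From $\nabla_t\stilde=\sqrt{-1}\phi\stilde$ we get
$\bigl|\del_t|\stilde|^2\bigr|\leq 2N|\stilde|^2/(|t|+|w|)$.
Integration from $\pm\epsilon$ to $t$ yields
\[
 |\stilde(t,w)|\leq
 \Bigl(\frac{\epsilon+|w|}{|t|+|w|}\Bigr)^N|s(w)|
 \qquad(0\leq\pm t\leq\epsilon).
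\]
The Higgs field of the dual has the same norm,
so the same bound holds for $E^{\lor}$.
\hfill\qed

\section{Extendability of Hermitian-Einstein metrics}

\subsection{Comparison of two metrics}

Write $\del_j:=\del_{u_j}$, $\del_{\bar\jmath}:=\del_{\ubar_j}$
and $\Delta:=\sum_{j=1}^2\del_j\del_{\bar\jmath}$,
so that subharmonic means $\Delta f\geq 0$.
In a holomorphic frame, a Hermitian metric is a positive definite matrix
$H$, a column vector $c$ has squared norm $c^{\ast}Hc$,
and the Chern connection is $d+H^{-1}\del H$.
The equation $\Lambda F=0$ becomes
$\sum_j\del_{\bar\jmath}(H^{-1}\del_jH)=0$, that is,
\begin{equation}
\label{eq;HE}
 \Delta H=\sum_j(\del_{\bar\jmath}H)\,H^{-1}\,(\del_jH).
\end{equation}
By a {\em solution} we mean a smooth function on an open subset of
$\cnum^2$, with values in the positive definite Hermitian
$r\times r$ matrices, which satisfies (\ref{eq;HE}).

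For two positive definite matrices $H$ and $K$, put
\[
 \sigma(H,K):=\Tr(H^{-1}K)+\Tr(K^{-1}H).
\]
Expanding the product shows that
\begin{equation}
\label{eq;upper}
 \sigma(H,K)=2r+\Tr\bigl(H^{-1}(K-H)K^{-1}(K-H)\bigr).
\end{equation}
If $e^{\mu_1},\ldots,e^{\mu_r}$ are the eigenvalues of $H^{-1}K$, then
$\sigma(H,K)=\sum 2\cosh\mu_i\geq 2r+\sum\mu_i^2$.
Hence, for $b\geq 0$,
\begin{equation}
\label{eq;lower}
 \sigma(H,K)\leq 2r+b^2
 \quad\Longrightarrow\quad
 e^{-b}H\leq K\leq e^{b}H.
\end{equation}

\begin{lem}
\label{lem;subharmonic}
If $H$ and $K$ are solutions, then $\log\sigma(H,K)$ is subharmonic.
\end{lem}
\pf
Let $V_H$ and $V_K$ denote the trivial holomorphic bundle
with the metrics $H$ and $K$.
The Chern connection $D$ of $\Hom(V_H,V_K)\oplus\Hom(V_K,V_H)$
satisfies $\Lambda F(D)=0$.
The section $s:=(\id,\id)$ is holomorphic, and $|s|^2=\sigma(H,K)$.
We have $D_{\bar\jmath}s=0$, and therefore
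$\sum_jD_{\bar\jmath}D_js=\sum_j[D_{\bar\jmath},D_j]s=0$.
It follows that $\del_j|s|^2=\langle D_js,s\rangle$
and $\Delta|s|^2=\sum_j|D_js|^2$.
By the Cauchy-Schwarz inequality,
\[
 \Delta\log|s|^2
 =\sum_j\frac{|D_js|^2|s|^2-|\langle D_js,s\rangle|^2}{|s|^4}\geq 0.
\]
\hfill\qed

\subsection{Comparison with translates}

\begin{prop}
\label{prop;extension}
Let $H$ be a solution on a punctured neighbourhood of $0$ in $\cnum^2$.
If $|H|+|H^{-1}|=O(|u|^{-N})$ for some $N$,
then $H$ extends across $0$ as a solution.
\end{prop}
\pf
Choose $\rho>0$ so that $H$ is defined for $0<|u|<2\rho$.
For $a\in\cnum^2$ with $0<|a|\leq\rho/2$, consider
\[
 \sigma_a(u):=\sigma\bigl(H(u),H(u+a)\bigr)
 \qquad(|u|\leq\rho,\ \ u\neq 0,-a).
\]
On the compact shell $\rho/2\leq|u|\leq3\rho/2$,
both $H^{-1}$ and $dH$ are bounded.
By (\ref{eq;upper}), there is $C>0$, independent of $a$, such that
\begin{equation}
\label{eq;key}
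 \sigma_a(u)\leq 2r+C^2|a|^2
\end{equation}
on the sphere $|u|=\rho$.

We claim that (\ref{eq;key}) holds on the whole domain of $\sigma_a$.
The equation (\ref{eq;HE}) is translation invariant,
and $|u|^{-2}$ is harmonic on $\cnum^2\setminus\{0\}$.
So, by Lemma \ref{lem;subharmonic}, the function
\[
 \log\sigma_a(u)-\delta\bigl(|u|^{-2}+|u+a|^{-2}\bigr)
\]
is subharmonic for every $\delta>0$.
It tends to $-\infty$ at $0$ and at $-a$,
because $\log\sigma_a$ grows at most logarithmically there.
Its maximum is therefore attained on the sphere,
and is at most $\log(2r+C^2|a|^2)$.
Letting $\delta\to0$ proves the claim.

Let $B:=\{|u|<\rho/4\}$.
For distinct $u,u'\in B\setminus\{0\}$, take $a=u'-u$.
Then (\ref{eq;key}) and (\ref{eq;lower}) give
\[
 e^{-C|u-u'|}H(u)\leq H(u')\leq e^{C|u-u'|}H(u).
\]
Fixing $u$, we see that $H$ and $H^{-1}$ are bounded on $B\setminus\{0\}$.
The same inequalities then show that $H$ is Lipschitz.
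Thus $H$ extends to a positive definite Lipschitz function on $B$,
and the right side of (\ref{eq;HE}) is bounded.

The rest is linear theory.
The equation (\ref{eq;HE}) holds on $B$ in the sense of distributions.
To see this, cut a test function off in the ball $|u|\leq\delta$
and integrate by parts once.
Since $dH$ is bounded, the term containing the derivative of the cut-off
is $O(\delta^{-1}\cdot\delta^4)$.
Now fix $0<\alpha<1$, and recall that a distribution $f$ is locally
$C^{1,\alpha}$ if $\Delta f$ is bounded,
and locally $C^{k+2,\alpha}$ if $\Delta f$ is locally $C^{k,\alpha}$
\cite[Chapter 10]{LL}.
The first fact gives $H\in C^{1,\alpha}$.
If $H\in C^{k,\alpha}$ with $k\geq1$,
then the right side of (\ref{eq;HE}) is $C^{k-1,\alpha}$,
and the second fact gives $H\in C^{k+1,\alpha}$.
Hence $H$ is smooth on $B$.
\hfill\qed

\begin{rem}
The proof only needs $\log(|H|+|H^{-1}|)=o(|u|^{-2})$.
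The rank one solution $H=\exp(-|u|^{-2})$,
taken from {\rm\cite[Example 4.4]{MY}},
shows that $o$ cannot be replaced by $O$.
\hfill\qed
\end{rem}

\section{Characterizations of Dirac type singularity}

\subsection{The growth of mini-holomorphic sections}

Call a frame {\em moderate} on a set if, on that set,
the norms of its members and of the members of its dual frame
are bounded near the origin by a negative power of the distance to it.
This property is preserved by $\pi^{\ast}$.
It is also preserved by a change of frame whose matrix and inverse matrix
satisfy bounds of the same kind.

\begin{lem}
\label{lem;frame}
Under {\bf (D)}, the bundle $\Etilde$ has a moderate holomorphic frame
on a punctured neighbourhood of $0$.
\end{lem}
\pf
Shrink $U_w$ to a disc about $0$,
and choose holomorphic frames of $E^{\epsilon}$ and $E^{-\epsilon}$.
Transport by $\del_{E,t}$ extends them to mini-holomorphic frames
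$v^{\pm}=(v^{\pm}_1,\ldots,v^{\pm}_r)$ of $E$ on
\[
 A^{\pm}:=\{(t,w)\in U\mid w\neq0\ \text{ or }\ \pm t>0\}.
\]
Their dual frames are parallel for the dual transport.
So {\bf (D)} says that $v^{\pm}$ is moderate on $U^{\ast}_{\pm}$.

For $w\neq0$, write $v^-=v^+G$.
Since both frames are mini-holomorphic,
the invertible matrix $G$ is independent of $t$ and holomorphic in $w$.
Its entries are the pairings $\langle(v_i^+)^{\lor},v_j^-\rangle$.
We evaluate them at $t=0$, where both frames are moderate,
and find $|G|=O(|w|^{-N})$ for some $N$.
Hence $G$ is meromorphic at $0$.
The Smith normal form over the discrete valuation ring $\cnum\{w\}$ gives
\[
 G=P\,\diag(w^{k_1},\ldots,w^{k_r})\,Q,
\]
where the $k_i$ are integers
and $P$, $Q$ are holomorphic and invertible near $0$.
Shrink the disc again, and replace $v^+$ by $v^+P$ and $v^-$ by $v^-Q^{-1}$.
The frames remain mini-holomorphic and moderate,
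and now $v_i^-=w^{k_i}v_i^+$.

Within $\pi^{-1}(U)$, the preimage of $A^+$ is $\{u_1\neq0\}$
and that of $A^-$ is $\{u_2\neq0\}$.
Because $\pi^{\ast}w=2u_1u_2$, the formulas
\[
 e_i:=
 \begin{cases}
  (2u_1)^{k_i}\,\pi^{\ast}v_i^+ & (u_1\neq0),\\
  u_2^{-k_i}\,\pi^{\ast}v_i^- & (u_2\neq0)
 \end{cases}
\]
agree on the overlap.
They define a holomorphic frame of $\Etilde$ on $\pi^{-1}(U^{\ast})$.
Over $U_+^{\ast}$ we have $|u|/\sqrt2\leq|u_1|\leq|u|$,
so the first formula shows that this frame is moderate there.
Over $U_-^{\ast}$ we have $|u|/\sqrt2\leq|u_2|\leq|u|$,
and the second formula applies.
\hfill\qed

\begin{thm}
\label{thm;D}
The monopole $(E,h,\nabla,\phi)$ satisfies {\bf (D)}
if and only if it has a singularity of Dirac type at the origin.
\end{thm}
\pf
Dirac type implies {\bf (D)}
by Lemmas \ref{lem;necessary} and \ref{lem;Gronwall}.
Conversely, assume {\bf (D)}, and let $H$ be the matrix of $\htilde$
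in the frame of Lemma \ref{lem;frame}.
It is a solution, because $\Lambda F(\nablatilde)=0$.
The metric in the dual frame is the transpose of $H^{-1}$,
so moderateness gives $|H|+|H^{-1}|=O(|u|^{-N})$ for some $N$.
By Proposition \ref{prop;extension}, $H$ extends across $0$ as a solution.
Extend $\Etilde$ across $0$ by means of the frame.
Then $H$ and $d+H^{-1}\del H$ extend $\htilde$ and $\nablatilde$
to a smooth instanton.
\hfill\qed

\subsection{The growth of the Higgs field}

\begin{thm}
\label{thm;Higgs}
The monopole $(E,h,\nabla,\phi)$ satisfies $|\phi|_h=O(R^{-1})$
if and only if it has a singularity of Dirac type at the origin.
\end{thm}
\pf
The estimate implies {\bf (D)} by Lemma \ref{lem;Gronwall},
and hence Dirac type by Theorem \ref{thm;D}.
The converse is Lemma \ref{lem;necessary}.
\hfill\qed

\end{document}
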